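# Aging of coupled qubits: global relaxation at equal rates and self-oscillation at unequal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven network of active and inactive qubits is known to show a sudden drop of its excited-state population as the inactive fraction $p$ grows. This aging transition has been described by a local stability analysis, with equal gain and loss rates. Here we determine the global dynamics in the large-network limit. For equal rates we prove that every trajectory converges to a fixed point, for all couplings and drives, so limit cycles and chaos never occur. The proof uses the entropy production of an exactly solvable auxiliary quantum network. There are at most two aging windows in $p$, and we give the drive strength that opens each of them in closed form. For unequal rates the behavior changes. We prove that any mismatch allows stable self-oscillation, provided the dissipative coupling is below half the gain rate. Without dissipative coupling and at strong drive, the oscillation dies with a square-root law at an explicit critical fraction, as in classical aging.

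## I. INTRODUCTION

A network of oscillators ages when some of its units lose the ability to oscillate. Daido and Nakanishi showed that the collective oscillation vanishes, with a square-root law, at a critical fraction of inactive units [1]. The idea was later carried over to quantum oscillators [2], and recent work has addressed the control, detection and reversal of their aging [3].

Zhang, Cui, Wang and Yi introduced the corresponding problem for qubits [4]. They took equal gain and loss rates and factorized the equations of motion. They found a sudden drop of the excited-state population and traced it to bistability, by evaluating Jacobian eigenvalues at chosen parameters. Such an analysis does not show that the network settles at a fixed point. The equations are three-dimensional and quadratic, like the Lorenz equations, and could have other attractors. It also leaves open whether these qubits can age in the original sense, by losing a self-sustained oscillation.

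A purely inactive network is the dissipative Ising model used for Rydberg gases. Its fixed points and bistability boundaries are well studied [5,6]. Its finite-size steady state was found exactly by Roberts and Clerk [7], and slow switching in this and related models is under active study [8]. We know of no proof that its mean-field trajectories converge. Periodic orbits were recently excluded in a different Ising model without dephasing, where the interaction axis is perpendicular to the decay axis, by an energy balance specific to that geometry [9]. Limit cycles are known in other spin models with two sublattices or two ensembles [5,10].

In this paper we answer both questions. At equal rates we prove convergence for all parameters and initial states (Theorem 1), and we classify the aging windows (Theorem 2). At unequal rates we prove that the same network has stable limit cycles and an oscillatory aging transition (Theorem 3).

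Section II presents the model and the two lemmas on which the method rests. Section III contains the results, and Sec. IV the conclusions. Appendix A justifies the large-$N$ equations, and Appendices B and C prove the lemmas. Appendix D treats the fixed points and Appendix E the limit cycles.

## II. MODEL AND METHOD

Let $Z=\sum_j\sigma_z^j$ and $S_\pm=\sum_j\sigma_\pm^j$. The network of Ref. [4] has the Hamiltonian

$$
H=\frac{\Delta}{2}Z+\frac{\Omega}{2}(S_++S_-)+g\sum_{j\ne l}\sigma_z^j\sigma_z^l
\tag{1}
$$

and the master equation $\dot\rho=\mathcal L\rho$, with

$$
\mathcal L=-i[H,\cdot\,]+\frac VN\sum_{j\neq l}\mathcal D[\sigma_-^j-\sigma_-^l]
+\kappa_1\sum_{j\ \rm active}\mathcal D[\sigma_+^j]+\kappa_2\sum_{j\ \rm inactive}\mathcal D[\sigma_-^j].
\tag{2}
$$

Here $\mathcal D[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$, $V\ge0$, and $\Omega,\kappa_1,\kappa_2>0$. The active group ($k=1$) holds a fraction $w_1=1-p$ of the qubits, and the inactive group ($k=2$) a fraction $w_2=p$. We keep $J=4gN$ fixed as $N$ grows and write $\nu=2V$. The dissipative coupling in Eq. (2) is then

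$$
\nu\sum_j\mathcal D[\sigma_-^j]-\frac{\nu}{N}\mathcal D[S_-].
\tag{3}
$$

We describe each group by $\mathbf M_k=N^{-1}\sum_{j\in k}\boldsymbol\sigma^j$. Its classical counterpart is $\mathbf m_k=(x_k,y_k,z_k)$, and we put $\mathbf m=\mathbf m_1+\mathbf m_2=(x,y,z)$. The excited-state population is $\bar n=(1+z)/2$. The large-$N$ equations are

$$
\begin{aligned}
\dot{\mathbf m}_k&=\mathbf h\times\mathbf m_k-\Gamma_k\big[\mathbf m_k+(z_k-2w_k\zeta_k)\mathbf e_z\big],\\
\mathbf h&=\Omega\mathbf e_x+(\Delta+Jz)\mathbf e_z-\nu\,\mathbf e_z\times\mathbf m ,
\end{aligned}
\tag{4}
$$

where $\Gamma_k=\kappa_k+\nu$, $\zeta_1=(\kappa_1-\nu)/\Gamma_1$ and $\zeta_2=-1$. They imply

$$
\frac{d}{dt}|\mathbf m_k|^2=-2\Gamma_k\big[|\mathbf m_k|^2-w_k^2\zeta_k^2+(z_k-w_k\zeta_k)^2\big],
\tag{5}
$$

so the physical region $|\mathbf m_k|\le w_k$ is forward invariant. All solutions below start in this region.

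Equations (4) become exact as $N\to\infty$. Results of this type are known [11], and Appendix A gives a short proof for the present model.

**Proposition 1.** *Let the initial state be a product state, and let $\mathbf m_k(t)$ solve Eq. (4) with $\mathbf m_k(0)=\langle\mathbf M_k\rangle_0$. Then*

$$
\sum_k\big\langle|\mathbf M_k-\mathbf m_k(t)|^2\big\rangle_t\le \frac{4e^{Ct}}{N},
$$

*with $C$ independent of $N$ and $p$.*

For equal rates, $\kappa_1=\kappa_2=\kappa$, the equations for $z$ and $s=x+iy$ close:

$$
\begin{aligned}
\dot s&=\big[i(\Delta+Jz)-\Gamma-\nu z\big]s-i\Omega z,\\
\dot z&=\Omega y+\nu|s|^2-2\Gamma(z-z_0).
\end{aligned}
\tag{6}
$$

Here $\Gamma=\kappa+\nu$ and $z_0=-1+2\kappa(1-p)/\Gamma\in[-1,1]$. These are the collective equations of Ref. [4] at $N\to\infty$, with $z=2\langle Q\rangle-1$ and $s=2\langle A\rangle$.

Our method starts from a rescaling. For $z_0\neq0$, the vector $\mathbf m'=-\mathbf m/z_0$ solves Eq. (6) with

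$$
z_0\to-1,\qquad J\to J'=-z_0J,\qquad \nu\to\nu'=-z_0\nu ,
\tag{7}
$$

and with $\Gamma$ unchanged. This is the large-$N$ equation of a purely inactive *auxiliary network*,

$$
\mathcal L'=-i[H',\cdot\,]+\Gamma\sum_j\mathcal D[\sigma_-^j]-\frac{\nu'}{N}\mathcal D[S_-],
\tag{8}
$$

where $H'$ is Eq. (1) with $g=J'/4N$. For $\nu'\le0$ this is a Lindblad generator as written. For $\nu'>0$ it is one by Eq. (3), with local loss rate $\Gamma-\nu'\geq\kappa$. In both cases every channel $\mathcal D[\sigma_-^j]$ has rate at least $\kappa$.

The auxiliary network has an exact steady state. It is the solution of Ref. [7], which remains valid for $\nu'>0$. We need the following bound on it.

**Lemma 1.** *The generator $\mathcal L'$ has a stationary state $\rho=\psi\psi^\dagger$, where $\psi$ is an invertible polynomial in $S_-$. It satisfies $\rho\ge e^{-C_0N}$, with*

$$
C_0=\ln2+\frac{8}{\Omega}\big(|\Delta|+\Gamma+|J|+2\nu\big).
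$$

The second ingredient is a new lower bound on the entropy production [12]. Let $S(\tau\|\rho)={\rm Tr}\,\tau(\ln\tau-\ln\rho)$. For a Bloch vector $\mathbf b$, define

$$
E(\mathbf b)=|\mathbf b|^2-1+(1+b_z)^2,\qquad E_+=\max(E,0).
\tag{9}
$$

**Lemma 2.** *Consider a Lindblad generator on $N$ qubits that contains every channel $\mathcal D[\sigma_-^j]$ with rate at least $\kappa$. Suppose it has a stationary state $\rho=\psi\psi^\dagger$, with $\psi$ invertible and commuting with every $\sigma_-^j$. Let $\tau(t)$ be a solution with $\tau(0)>0$, and let $\mathbf b_j(t)$ be the Bloch vector of qubit $j$. Then*

$$
\frac{\kappa}{32}\sum_j\int_0^\infty E_+\big(\mathbf b_j(t)\big)^2dt\le S\big(\tau(0)\|\rho\big).
\tag{10}
$$

Limits of $N$-particle relative entropies have been used as Lyapunov functions for classical mean-field systems [13]. We borrow that idea. Lemma 2 lets us apply it without computing the limit.

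## III. RESULTS AND DISCUSSION

We begin with equal rates, the case studied in Ref. [4].

**Theorem 1.** *Let $\kappa_1=\kappa_2$. For all $\Delta$, $J$, $\Omega$, $V$ and $p$, every solution of Eq. (4) converges to a fixed point.*

*Proof.* It is enough to show that $\mathbf m(t)$ converges. Then $\mathbf h(t)$ converges, and each $\mathbf m_k$ obeys a linear equation with convergent coefficients whose matrix has symmetric part at most $-\Gamma$. Hence $\mathbf m_k$ converges too.

*Step 1: entering the rescaled Bloch ball.* Put $q=z_0^2-|\mathbf m|^2$. Equation (6) gives

$$
\dot q=-2\Gamma q+2\Gamma(z-z_0)^2 .
$$

If $z_0=0$, this shows that $\mathbf m\to0$. Let $z_0\ne0$, and suppose that $q\le0$ for all times. Then $|q|+(z-z_0)^2$ is integrable. Its derivative is bounded, so it tends to zero. It follows that $s\to0$ and $\dot s\to-i\Omega z_0\neq0$, which is impossible. After a shift of time we may therefore assume $|\mathbf m'(0)|<1$.

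*Step 2: the entropy bound.* Start the auxiliary network in the product state $\tau(0)$ in which every qubit has Bloch vector $\mathbf m'(0)$. This state is positive definite, and Lemma 1 gives $S(\tau(0)\|\rho)\le C_0N$. By permutation symmetry all $\mathbf b_j(t)$ coincide. By Proposition 1 they tend to $\mathbf m'(t)$ as $N\to\infty$, uniformly on bounded time intervals. Divide Eq. (10) by $N$, restrict the integral to $[0,T]$, and let $N\to\infty$ and then $T\to\infty$. This gives

$$
\int_0^\infty E_+\big(\mathbf m'(t)\big)^2dt\le\frac{32C_0}{\kappa}.
\tag{11}
$$

The integrand is uniformly continuous, so $E_+(\mathbf m'(t))\to0$.

*Step 3: convergence.* The rescaled equations give

$$
\frac{d}{dt}|\mathbf m'|^2=-2\Gamma E(\mathbf m').
\tag{12}
$$

If $|\mathbf m'|$ is constant along an orbit, then $E=0$, and $z$ is constant by Eq. (9). The equation for $s$ is then linear, with constant coefficients and damping $\Gamma+\nu z\ge\kappa$. Such an orbit tends to a fixed point. If it is also bounded backward in time, it is a fixed point. There are at most three fixed points, by Eq. (13) below.

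Let $\Lambda$ be the limit set of $\mathbf m'(t)$. It is compact, connected and invariant. By Step 2, $E\le0$ on $\Lambda$, so $|\mathbf m'|$ is nondecreasing along orbits in $\Lambda$.

Suppose that $|\mathbf m'(t)|^2$ has no limit. Choose $r_1<r_2$ strictly between its lower and upper limits, such that $r_2$ is not its value at any fixed point. There are intervals $[t_n,t_n']$, with $t_n\to\infty$, on which $|\mathbf m'|^2$ passes from $r_2$ to $r_1$ without exceeding $r_2$. By Eq. (12) and Step 2, $t_n'-t_n\to\infty$.

A limit point of $\mathbf m'(t_n)$ therefore starts an orbit in $\Lambda$ on which $|\mathbf m'|^2$ begins at $r_2$, never decreases and never exceeds $r_2$. This orbit tends to a fixed point with $|\mathbf m'|^2=r_2$, a contradiction.

Thus $|\mathbf m'|$ is constant on $\Lambda$, and $\Lambda$ consists of fixed points. Being connected, it is a single point. ∎

At $p=1$ and $V=0$, Theorem 1 also proves global convergence for the uniform mean-field equations of a Rydberg gas with spontaneous decay [5,6].

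The long-time behavior now reduces to algebra. The fixed points of Eq. (6) are the solutions of

$$
z_0=\Phi(z)\equiv z+\frac{\Omega^2z}{2D(z)},\qquad D(z)=(\Gamma+\nu z)^2+(\Delta+Jz)^2 ,
\tag{13}
$$

which is at most cubic in $z$. Equivalently, $p=P(z)\equiv1-\Gamma[1+\Phi(z)]/2\kappa$.

If $J^2+\nu^2\le\Delta^2+\Gamma^2$, then $\Phi'\ge1$ on $[-1,1]$, and the fixed point is unique for every $p$. Otherwise we define

$$
\begin{aligned}
\xi&=\frac{J\Delta+\nu\Gamma}{\sqrt{(J^2+\nu^2)(\Delta^2+\Gamma^2)}},\\
\Omega_\pm^2&=2(\Delta^2+\Gamma^2)\Big[1+2\cos\Big(\tfrac23\arccos(\pm\xi)\Big)\Big]^3 .
\end{aligned}
\tag{14}
$$

**Theorem 2.** *Let $\kappa_1=\kappa_2$. A fixed point is asymptotically stable if $\Phi'(z)>0$ and unstable if $\Phi'(z)<0$. If $J^2+\nu^2>\Delta^2+\Gamma^2$, the following also hold.*

*(a) The function $\Phi'$ takes negative values on the half-line $\pm z>0$ if and only if $\Omega>\Omega_\pm$. It does so on a single interval $(z_<,z_>)$, whose ends solve*

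$$
2D(z)^2=\Omega^2\big[(J^2+\nu^2)z^2-\Delta^2-\Gamma^2\big].
$$

*Each such interval defines an aging window $[p_{\rm cmin},p_{\rm cmax}]=[P(z_<),P(z_>)]$. The two possible windows are disjoint.*

*(b) For $p\in[0,1]$ outside the windows, one fixed point attracts all initial states, and its population decreases smoothly with $p$. In the interior of a window there are two stable fixed points and one unstable fixed point.*

*(c) If a window lies in $(0,1)$, the long-time population $\bar n(p)$ has a discontinuity in it, however the initial states are chosen.*

The proof is in Appendix D. The parameters of Ref. [4] are $\Delta=3\kappa$, $V=0.2\kappa$ and $J=16\kappa$. For them, Eq. (14) gives $\Omega_-\approx1.7\kappa$ and $\Omega_+\approx23\kappa$. At $\Omega=3.2\kappa$ there is thus exactly one window, approximately $[0.69,0.85]$. The window $[0.71,0.88]$ of Ref. [4] includes $O(1/N)$ terms at $N=100$, mainly the shift $\Delta\to\Delta+4g$.

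A network can also age twice. For $\Delta=V=0$ we have $\Omega_\pm=4\kappa$. If $\Omega>4\kappa$ and $J$ is large, both windows lie in $(0,1)$, one on each side of $p=1/2$.

Global convergence also constrains the exact stationary states of Eq. (2), for which $t\to\infty$ is taken before $N\to\infty$.

**Corollary 1.** *Let $\kappa_1=\kappa_2$. Take any stationary states of Eq. (2), with $N\to\infty$ and inactive fractions tending to $p$. Every limit of their joint moments of $\mathbf M_1,\mathbf M_2$ is given by a probability measure on the fixed points of Eq. (4). Outside the windows, the exact population therefore tends to $(1+z)/2$, where $P(z)=p$.*

The proof is in Appendix A. Reference [4] examined correlations within a cumulant closure at $N=100$. Corollary 1 shows that correlations create no further stationary phases as $N\to\infty$ at fixed $J$.

We now turn to unequal rates. Write $\Omega=R\sin\theta$ and $\Delta=R\cos\theta$, with $0<\theta<\pi/2$ fixed, and define

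$$
\epsilon=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2},\qquad
G=\frac{4J\sin^2\theta\cos\theta}{(1+\cos^2\theta)(2+\sin^2\theta)(\kappa_1+\kappa_2)} .
\tag{15}
$$

**Theorem 3.** *Let $\kappa_1\ne\kappa_2$.*

*(a) Let $0\le2V<\kappa_1$. For all large enough $J$, and then all large enough $R$, Eq. (4) has a supercritical Hopf bifurcation at some $p\in(0,1)$. For an interval of $p$ it thus has an asymptotically stable limit cycle, on which $\bar n$ oscillates.*

*(b) Let $V=0$ and $G^2\epsilon^2>4(1-\epsilon^2)$. For large enough $R$ the fixed point is unique. It is unstable for $p_-<p<p_+$ and asymptotically stable outside $[p_-,p_+]$, where*

$$
p_\pm=\frac12\pm\frac12\sqrt{\epsilon^2-\frac{4(1-\epsilon^2)}{G^2}}+O(1/R).
\tag{16}
$$

*For $p_-<p<p_+$, the population $\bar n(t)$ has no limit for almost every initial condition. Both ends are supercritical Hopf bifurcations. Near them there is a stable limit cycle, whose amplitude in $\bar n$ is asymptotically proportional to $|p-p_\pm|^{1/2}$.*

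The proof is in Appendix E. Together, Theorems 1 and 3 give a sharp criterion. **For $2V<\kappa_1$, the network can self-oscillate for some choice of $\Delta,\Omega,J,p$ if and only if $\kappa_1\neq\kappa_2$.**

The point $p_+$ is an aging transition in the sense of Ref. [1]: adding inactive units stops a collective oscillation. Taking $R\to\infty$ and then $G\to\infty$ gives

$$
p_+\to\frac{\max(\kappa_1,\kappa_2)}{\kappa_1+\kappa_2}.
$$

When the gain rate is the larger one, this has the same form as the classical strong-coupling threshold $a/(a+b)$, where $a$ and $b$ are the growth and decay rates of the two kinds of oscillator [1]. Unlike the classical network, the qubit network also has a lower threshold $p_-$, because the oscillation needs both groups.

Some questions remain open. We have not determined the weights of the phases in the exact steady state inside a window. We have not decided whether unequal rates allow oscillation when $2V\ge\kappa_1$. In Theorem 3(b), non-convergence is proved throughout $(p_-,p_+)$, but a stable cycle is proved only near the two ends.

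## IV. CONCLUSIONS

We have described the aging of coupled qubits globally in the large-$N$ limit. First, with equal gain and loss rates every trajectory relaxes to a fixed point, so the sudden drop of Ref. [4] is the only kind of aging transition. Second, this drop is confined to at most two windows, whose critical drives are given by Eq. (14). Third, any mismatch of the rates allows self-oscillation when $2V<\kappa_1$. For $V=0$ and strong drive, the oscillation ends continuously at the threshold $p_+$ of Eq. (16). Lemma 2 needs neither permutation symmetry nor a particular Hamiltonian, so it may be useful for other spin models with a steady state of this form.

## APPENDIX A: THE LARGE-N LIMIT

For a qubit $j$ in group $k$, Eqs. (2) and (3) give

$$
\begin{aligned}
\mathcal L^\dagger\sigma_+^j&=\Big[i\Delta-\Gamma_k+\frac{iJ}{N}\sum_{l\ne j}\sigma_z^l\Big]\sigma_+^j-\Big[\frac{i\Omega}{2}+\frac\nu NS_+\Big]\sigma_z^j,\\
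\mathcal L^\dagger\sigma_z^j&=\Omega\sigma_y^j-2\Gamma_k(\sigma_z^j-\zeta_k)+\frac{2\nu}{N}\big(S_+\sigma_-^j+\sigma_+^jS_-\big).
\end{aligned}
$$

Let $M_\alpha$ be the six components of $\mathbf M_1,\mathbf M_2$, and write Eq. (4) as $\dot m_\alpha=v_\alpha(m)$. The $M_\alpha$ have norm at most one and commutators of norm $O(1/N)$. Summing over $j$ gives

$$
\mathcal L^\dagger M_\alpha=v_\alpha(M)+O(1/N)
$$

in operator norm, for any ordering of the factors.

For a generator with channels $\kappa_L\mathcal D[L]$, direct expansion gives

$$
\mathcal G(A,B)\equiv\mathcal L^\dagger(AB)-(\mathcal L^\dagger A)B-A\,\mathcal L^\dagger B=2\sum_L\kappa_L[L^\dagger,A][B,L].
\tag{A1}
$$

Let $A$ and $B$ be fixed polynomials in $M$. Each of the $O(N)$ local channels contributes $O(N^{-2})$, and the collective channel in Eq. (3) contributes $O(1/N)$. Hence $\mathcal G(A,B)=O(1/N)$.

*Proof of Proposition 1.* Put $\delta_\alpha=M_\alpha-m_\alpha(t)$ and $\mathcal E=\sum_\alpha\langle\delta_\alpha^2\rangle$. Then

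$$
\dot{\mathcal E}=2\,{\rm Re}\sum_\alpha\big\langle\delta_\alpha[v_\alpha(M)-v_\alpha(m)]\big\rangle+O(1/N).
$$

The field $v$ is quadratic, and $M_\beta M_\gamma-m_\beta m_\gamma=M_\beta\delta_\gamma+m_\gamma\delta_\beta$. The Cauchy–Schwarz inequality therefore gives $\dot{\mathcal E}\le C(\mathcal E+1/N)$. A product state has $\mathcal E(0)\le3/N$, and the claim follows by integration. The sign of $\nu$ plays no role, so the proof also covers Eq. (8). ∎

*Proof of Corollary 1.* Along a subsequence, $\langle F(M)\rangle$ converges for every polynomial $F$, independently of the ordering. The limit is a positive functional of commuting bounded variables. It is thus represented by a probability measure $\mu$. Since $|\mathbf M_k|^2\le w_k^2+2/N$, this measure is supported in the physical region.

By Eq. (A1), $\mathcal L^\dagger F(M)=(v\cdot\nabla F)(M)+O(1/N)$. Stationarity gives $\int v\cdot\nabla F\,d\mu=0$, and this extends to all $C^1$ functions by approximation. So $\mu$ is invariant under the flow $\phi_t$ of Eq. (4). By Theorem 1 and dominated convergence,

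$$
\int|v|\,d\mu=\lim_{t\to\infty}\int|v\circ\phi_t|\,d\mu=0 .
$$

Hence $\mu$ is supported on the fixed points. ∎

## APPENDIX B: THE STEADY STATE OF THE AUXILIARY NETWORK

We follow Ref. [7], keeping track of the size of the coefficients. Write

$$
\mathcal L'\rho=-iH_{\rm eff}\rho+i\rho H_{\rm eff}^\dagger+2\Gamma\sum_j\sigma_-^j\rho\sigma_+^j-\frac{2\nu'}{N}S_-\rho S_+ ,
$$

where, up to a real constant,

$$
H_{\rm eff}=\frac\Delta2Z+\frac\Omega2(S_++S_-)+\frac{J'}{4N}Z^2-i\Gamma\frac{N+Z}{2}+\frac{i\nu'}{N}S_+S_- .
$$

Let $\tilde H_{\rm eff}$ be obtained by the replacements $Z\to-Z$ and $S_+\leftrightarrow S_-$. Then

$$
i(\tilde H_{\rm eff}-\tilde H_{\rm eff}^\dagger)=2\Gamma\sum_j\sigma_-^j\sigma_+^j-\frac{2\nu'}{N}S_-S_+ .
$$

A polynomial $\psi=\sum_{n=0}^Nc_nS_-^n$ commutes with every $\sigma_-^j$. Therefore $\mathcal L'(\psi\psi^\dagger)=0$ whenever $H_{\rm eff}\psi=\psi\tilde H_{\rm eff}$.

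Put $B_n=S_-^n(Z-n)$, and note that $B_N=0$. The relations $ZS_-^n=S_-^n(Z-2n)$ and $[S_+,S_-^n]=nB_{n-1}$ give

$$
H_{\rm eff}S_-^n-S_-^n\tilde H_{\rm eff}=\Big[\Delta-i\Gamma-\frac{J'n}{N}+\frac{i\nu'(n+1)}{N}\Big]B_n+\frac{\Omega n}{2}B_{n-1}.
$$

It suffices to take $c_0=1$ and $(n+1)c_{n+1}=(\alpha+\beta n)c_n$, with

$$
\alpha=-\frac2\Omega\Big(\Delta-i\Gamma+\frac{i\nu'}{N}\Big),\qquad \beta=\frac{2(J'-i\nu')}{\Omega N}.
$$

The series $f(X)=\sum_nc_nX^n$ solves $(1-\beta X)f'=\alpha f$. Hence the coefficients of $1/f$ obey the same recursion with $\alpha\to-\alpha$.

Let $C_1=2(|\Delta|+\Gamma+|J|+2\nu)/\Omega$. For $n\le N$ both sets of coefficients are bounded by $C_1^n/n!$. Since $S_-^{N+1}=0$ and $\|S_-\|\le N$, we obtain $\|\psi\|,\|\psi^{-1}\|\le e^{C_1N}$. Thus

$$
\frac{\psi\psi^\dagger}{{\rm Tr}\,\psi\psi^\dagger}\ge2^{-N}e^{-4C_1N}=e^{-C_0N}.
$$

Normalizing $\psi$ proves Lemma 1. ∎

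## APPENDIX C: THE LOWER BOUND ON THE ENTROPY PRODUCTION

We prove Lemma 2. Since $\tau(0)\ge c\rho$ for some $c>0$, we have $\tau(t)\ge c\rho>0$ at all times. Let $\rho=\sum_a\rho_aP_a$ and $\tau=\sum_b\tau_bQ_b$ be spectral decompositions. For $r>0$ define

$$
X_r=\sum_{a,b}\frac{\tau_b}{\rho_a+r\tau_b}P_aQ_b ,\qquad\text{so that}\qquad \rho X_r+rX_r\tau=\tau .
\tag{C1}
$$

Put $F_r={\rm Tr}\,\tau X_r$. Termwise integration gives a standard representation of the relative entropy [14],

$$
S(\tau\|\rho)=\int_0^\infty\Big(F_r-\frac1{1+r}\Big)dr .
\tag{C2}
$$

We also have the identity

$$
\int_0^\infty X_r^\dagger\rho X_r\,dr=\tau .
\tag{C3}
$$

Indeed, after the substitution $r=\rho_au$, the coefficient of $Q_bP_aQ_{b'}$ on the left is

$$
\int_0^\infty\frac{\tau_b\tau_{b'}\,du}{(1+u\tau_b)(1+u\tau_{b'})},
$$

which does not depend on $a$. Summing over $a$ forces $b=b'$, and the integral is then $\tau_b$.

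By Eq. (C1), $F_r$ is the maximum over $X$ of

$$
2\,{\rm Re\,Tr}\,X^\dagger\tau-{\rm Tr}\,\rho XX^\dagger-r\,{\rm Tr}\,\tau X^\dagger X ,
$$

attained at $X=X_r$. We may therefore differentiate in time at fixed $X=X_r$. Including the vanishing term with $\mathcal L\rho$,

$$
\dot F_r=2\,{\rm Re\,Tr}\,\tau\mathcal L^\dagger(X^\dagger)-{\rm Tr}\,\rho\mathcal L^\dagger(XX^\dagger)-r\,{\rm Tr}\,\tau\mathcal L^\dagger(X^\dagger X).
$$

Substituting $\tau=\rho X+rX\tau$ in the first term gives

$$
\dot F_r=-{\rm Tr}\,\rho\,\mathcal G(X,X^\dagger)-r\,{\rm Tr}\,\tau\,\mathcal G(X^\dagger,X).
$$

By Eq. (A1), both traces are sums of nonnegative terms. Keep only the channels $\sigma_-^j$ in the first trace, and integrate over $t$ and $r$. Using Eq. (C2) and $S\ge0$, we find

$$
2\kappa\sum_j\int_0^\infty\mathcal P_j\,dt\le S(\tau(0)\|\rho),\qquad
\mathcal P_j=\int_0^\infty\big\|[\sigma_-^j,X_r^\dagger]\psi\big\|_2^2\,dr ,
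\tag{C4}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Now let $L=\sigma_-^j$, and let $\Pi$ be a projector on qubit $j$. Since $L\psi=\psi L$,

$$
\Pi LX_r^\dagger\psi=\Pi X_r^\dagger\psi L+\Pi[L,X_r^\dagger]\psi .
$$

Apply the triangle inequality for the norm $(\int\|\cdot\|_2^2\,dr)^{1/2}$. With $\|L\|=1$ and Eq. (C3), this yields

$$
\sqrt{{\rm Tr}\,\Pi L\tau L^\dagger}\le\sqrt{{\rm Tr}\,\Pi\tau}+\sqrt{\mathcal P_j}.
$$

Both traces are at most one, so ${\rm Tr}\,\Pi(L\tau L^\dagger-\tau)\le2\sqrt{\mathcal P_j}$.

Let $\tau_j$ be the reduced state of qubit $j$. We have shown that the eigenvalues of $T=\tau_j-\sigma_-\tau_j\sigma_+$ lie in $[-2\sqrt{\mathcal P_j},1]$. The diagonal entries of $T$ are $(1+b_z)/2$ and $-b_z$, and its off-diagonal entries have modulus $|b_x+ib_y|/2$. Hence $\det T=-E(\mathbf b_j)/4$, which gives

$$
E_+(\mathbf b_j)\le8\sqrt{\mathcal P_j}.
$$

Inserting this into Eq. (C4) proves Eq. (10). ∎

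## APPENDIX D: THE FIXED POINTS AND THEIR STABILITY

Put $u=\Delta+Jz$ and $\gamma=\Gamma+\nu z\geq\kappa$. At a fixed point of Eq. (6) we have $s=\Omega z(u-i\gamma)/D$, and $\dot z=0$ becomes Eq. (13). The Jacobian in $(x,y,z)$ is

$$
\begin{pmatrix}-\gamma&-u&-\nu x-Jy\\ u&-\gamma&Jx-\nu y-\Omega\\ 2\nu x&\Omega+2\nu y&-2\Gamma\end{pmatrix}.
$$

Its characteristic polynomial is $\lambda^3+a_2\lambda^2+a_1\lambda+a_0$, with

$$
\begin{aligned}
a_2&=2\Gamma+2\gamma,\qquad a_0=2\Gamma D\Phi',\\
a_1&=D\Phi'+4\Gamma\gamma+\frac{\Omega^2}{2D}\big[u^2+(\Gamma-\nu z)^2\big].
\end{aligned}
$$

If $\Phi'>0$, all coefficients are positive and $a_2a_1>a_0$. The Routh–Hurwitz criterion then gives stability. If $\Phi'<0$, then $a_0<0$ and there is a positive eigenvalue. The three remaining directions of Eq. (4) describe $\mathbf m_1$ at fixed $\mathbf m$, and they contract at rate at least $\Gamma$.

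Next, differentiation of Eq. (13) gives

$$
\Phi'=1+\frac{\Omega^2}{2D^2}\big[\Delta^2+\Gamma^2-(J^2+\nu^2)z^2\big].
$$

Assume $J^2+\nu^2>\Delta^2+\Gamma^2$. Since $\nu<\Gamma$, the vectors $(J,\nu)$ and $(\Delta,\Gamma)$ are not parallel. So $|\xi|<1$, and $D>0$ on the whole real line. Put $z=\pm\varrho\sqrt{(\Delta^2+\Gamma^2)/(J^2+\nu^2)}$ with $\varrho>0$. Then

$$
\Phi'=1-\frac{\Omega^2}{2(\Delta^2+\Gamma^2)}\,\frac{\varrho^2-1}{(\varrho^2\pm2\xi\varrho+1)^2}.
$$

The last fraction is positive only for $\varrho>1$, and it vanishes at both ends of that range. Its critical points solve $\varrho^3-3\varrho=\pm2\xi$. The only solution above one is

$$
\varrho=2\cos\Big[\tfrac13\arccos(\pm\xi)\Big].
$$

There $\varrho^2\pm2\xi\varrho+1=(\varrho^2-1)^2$, so the maximum of the fraction is $(\varrho^2-1)^{-3}$. This gives Eq. (14) and the single interval on each half-line. The windows are disjoint because $\Phi(z)$ has the sign of $z$. This proves part (a) of Theorem 2.

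Since $|\Phi(z)|\ge|z|$, every real solution of Eq. (13) has $|z|\le|z_0|\le1$. Part (b) then follows from the shape of $\Phi$ and Theorem 1.

For part (c), let $z_\infty(p)$ be the long-time limit, which exists by Theorem 1. Suppose it is continuous on an interval slightly larger than the window. It is injective, because $P(z_\infty(p))=p$. It starts above $z_>$ and ends below $z_<$, so it is decreasing and passes through $(z_<,z_>)$. But $P$ increases on that interval, a contradiction. ∎

## APPENDIX E: THE LIMIT CYCLES AT UNEQUAL RATES

We first solve an averaged system, and then show that its bifurcations persist in Eq. (4) at large $R$.

*The averaged system.* Write Eq. (4) as $\dot m=R\mathsf Am+f(m)$. Here $\mathsf A$ generates the rotation of both vectors about $\mathbf e=(\sin\theta,0,\cos\theta)$, and $f$ is quadratic and independent of $R$. Let $\bar f$ be the average of $f$ over these rotations. With $c=\cos\theta$, the averaging replaces

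$$
\mathbf e_z\to c\,\mathbf e,\qquad \mathbf e_z\mathbf e_z^T\to c^2\mathbf e\mathbf e^T+\tfrac12\sin^2\theta\,(1-\mathbf e\mathbf e^T).
$$

Let $\ell_k=\mathbf e\cdot\mathbf m_k$, and let $a_k$ be the complex component of $\mathbf m_k$ perpendicular to $\mathbf e$. Put $\ell=\ell_1+\ell_2$ and $a=a_1+a_2$. The system $\dot m=R\mathsf Am+\bar f(m)$ reads

$$
\begin{aligned}
\dot a_k&=\big[i(R+Jc^2\ell)-\gamma_k\big]a_k-\eta\,\ell_ka,\\
\dot\ell_k&={\rm Re}\big(\overline{\eta a}\,a_k\big)-\beta_k(\ell_k-\ell_k^0),
\end{aligned}
\tag{E1}
$$

where

$$
\eta=\nu c+\tfrac i2J\sin^2\theta,\quad
\gamma_k=\big(1+\tfrac12\sin^2\theta\big)\Gamma_k,\quad
\beta_k=(1+c^2)\Gamma_k,\quad
\ell_k^0=\frac{2c\,w_k\zeta_k}{1+c^2}.
$$

Let $\ell^0=\ell_1^0+\ell_2^0$. At the fixed point $m^0$, where $a_k=0$ and $\ell_k=\ell_k^0$, two eigenvalues are $-\beta_k$. The others are $i(R+Jc^2\ell^0)+\lambda$ and their conjugates, where

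$$
(\lambda+\gamma_1)(\lambda+\gamma_2)+\eta\big[\ell_1^0(\lambda+\gamma_2)+\ell_2^0(\lambda+\gamma_1)\big]=0 .
\tag{E2}
$$

We look for periodic orbits with constant $\ell_k$ and $a_k\propto e^{i(R+Jc^2\ell-\omega)t}$. Put $I=|\eta a|^2\gamma_k/\beta_k$, which is independent of $k$. Equation (E1) gives

$$
a_k=-\frac{\eta\ell_ka}{\gamma_k-i\omega},\qquad \ell_k=\ell_k^0\,\frac{\gamma_k^2+\omega^2}{\gamma_k^2+\omega^2+I}.
$$

Such an orbit therefore exists exactly when $I>0$ and

$$
\sum_k\ell_k^0\,\frac{\gamma_k+i\omega}{\gamma_k^2+\omega^2+I}=-\frac1\eta .
\tag{E3}
$$

At $I=0$ this is Eq. (E2) with $\lambda=-i\omega$.

*The Hopf criterion.* We use the Hopf theorem in the following form [15]. Suppose a simple pair of eigenvalues crosses the imaginary axis transversally at $\pm i\varpi\ne0$, while all other eigenvalues have negative real part. Let $\mathsf J$ be the Jacobian at the crossing. Let $q$ and $\tilde q$ be its right and left eigenvectors for $i\varpi$, with $\tilde q\,q=1$. For a quadratic vector field with second derivative $B$, the cubic normal-form coefficient is

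$$
c_{\rm H}=\tfrac12\,\tilde q\Big[-2B\big(q,\mathsf J^{-1}B(q,\bar q)\big)+B\big(\bar q,(2i\varpi-\mathsf J)^{-1}B(q,q)\big)\Big].
\tag{E4}
$$

Small periodic orbits of amplitude $|W|$ along $q$ obey ${\rm Re}\,\lambda+|W|^2\,{\rm Re}\,c_{\rm H}=o(|W|^2)$. If ${\rm Re}\,c_{\rm H}<0$, they exist on the unstable side and are asymptotically stable.

For Eq. (E1), $I$ is proportional to $|W|^2$ at leading order. Hence ${\rm Re}\,c_{\rm H}<0$ whenever $\partial_pI$ and $\partial_p{\rm Re}\,\lambda$ are nonzero and have the same sign at the crossing. We check this in the two cases of Theorem 3.

*Case (a).* Here $\zeta_1>0$. The quantity $\ell_1^0\gamma_2+\ell_2^0\gamma_1$ thus decreases linearly through zero at some $p_0\in(0,1)$. At that point $\ell^0=\ell_1^0(1-\gamma_2/\gamma_1)\ne0$. This is where $\kappa_1\neq\kappa_2$ is used.

Divide Eq. (E2) by $\eta$ and let $J\to\infty$. Near $p_0$, one simple root tends to

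$$
\lambda_0(p)=-\frac{\ell_1^0\gamma_2+\ell_2^0\gamma_1}{\ell^0},
$$

together with its derivative in $p$. For large $J$ it therefore crosses the imaginary axis transversally near $p_0$. At the crossing, the other root has real part $-\gamma_1-\gamma_2-\nu c\,\ell^0$. This is negative, because $|c\,\ell^0|\le1$ and $\gamma_k>\nu$.

To first order about $(\omega,I,p)=(0,0,p_0)$, the left side of Eq. (E3) is

$$
\frac{\ell^0}{\gamma_1\gamma_2}\Big[-\lambda_0(p)-i\omega+\Big(\frac1{\gamma_1}+\frac1{\gamma_2}\Big)I\Big].
$$

The implicit function theorem gives $\omega$ and $I$ as smooth functions of $p$ and $1/\eta$. For large $J$, $I$ vanishes at the crossing, and $\partial_pI$ has the sign of $\partial_p{\rm Re}\,\lambda$. So ${\rm Re}\,c_{\rm H}<0$.

*Case (b).* Use $(\gamma_1+\gamma_2)/2$ as the unit of frequency, and put $d=2p-1$. Then

$$
\gamma_{1,2}=1\pm\epsilon,\qquad \eta\ell_1^0=\frac{iG(1-d)}2,\qquad \eta\ell_2^0=-\frac{iG(1+d)}2 .
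$$

The roots of Eq. (E2) are

$$
\lambda=-1+\frac{iGd}{2}\pm\sqrt{\epsilon^2-\frac{G^2d^2}{4}+iG\epsilon}.
$$

They are distinct, and one of them always has negative real part. The real part of the other has a strictly negative derivative with respect to $d^2$. It is positive exactly when

$$
d^2<d_*^2\equiv\epsilon^2-\frac{4(1-\epsilon^2)}{G^2}.
$$

The real and imaginary parts of Eq. (E3) give

$$
\omega^2+I=(1-\epsilon^2)\frac{\epsilon+d}{\epsilon-d},\qquad \omega=-\frac{2(1-\epsilon^2)}{G(\epsilon-d)} .
$$

Hence

$$
I=\frac{(1-\epsilon^2)(d_*^2-d^2)}{(\epsilon-d)^2}.
$$

Since $0<d_*<|\epsilon|$, the function $I$ vanishes linearly at $d=\pm d_*$ and is positive on the unstable side. So ${\rm Re}\,c_{\rm H}<0$ at both crossings.

*Persistence in Eq. (4).* Let $\Pi_0$ and $\Pi_{\pm1}$ be the spectral projectors of $\mathsf A$ for the eigenvalues $0$ and $\pm i$. The fixed points of Eq. (4) solve

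$$
(1-\Pi_0)\big(\mathsf Am+f(m)/R\big)=0,\qquad\Pi_0f(m)=0 .
$$

At $1/R=0$ the only solution is $m^0$, and it is nondegenerate. Compactness and the implicit function theorem give a unique physical fixed point for large $R$. It is analytic in $1/R$ and $p$.

The spectrum of its Jacobian $\mathsf J=R\mathsf A+f'$ forms three clusters, labelled by $n=0,\pm1$, with projectors $\Pi_n+O(1/R)$. By first-order perturbation theory, $\mathsf J$ acts on cluster $n$ as

$$
inR+\Pi_nf'(m^0)\Pi_n+O(1/R),
$$

with a remainder analytic in $p$. Moreover, $\sum_n\Pi_nf'(m^0)\Pi_n=\bar f'(m^0)$. So each transversal crossing found above persists, shifted in $p$ by $O(1/R)$, and the other eigenvalues remain stable there. In case (b) no further crossing appears in $[0,1]$, which proves Eq. (16).

It remains to control Eq. (E4), in which $B$ does not depend on $R$. Since $\varpi=R+O(1)$, we have $(2i\varpi-\mathsf J)^{-1}\to0$. Also $\mathsf J^{-1}\to\mathsf J_0^{-1}\Pi_0$, where $\mathsf J_0=-{\rm diag}(\beta_1,\beta_2)$. The eigenvectors $q,\tilde q$ tend to those of Eq. (E1). Therefore

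$$
c_{\rm H}\to-\tilde q\,B\big(q,\mathsf J_0^{-1}\Pi_0B(q,\bar q)\big).
$$

Only the rotation-invariant part of $B$ enters this expression, so it equals the coefficient of the averaged system. Hence ${\rm Re}\,c_{\rm H}<0$ for large $R$, and the Hopf theorem gives stable cycles with the square-root law.

These cycles are physical, because $|\ell_k^0|<w_k$. The critical eigenvector has $a\ne0$, and $z=c\,\ell-\sin\theta\,{\rm Re}\,a$. So the population oscillates at first order in the amplitude.

Finally, let $V=0$ and $p_-<p<p_+$. If $z(t)$ converges, then so does $\mathbf h(t)$. As in the proof of Theorem 1, the whole state then converges to the unique fixed point, which has an unstable eigenvalue. The initial conditions for which this happens lie in a countable union of preimages of a local center-stable manifold, and so they have measure zero. This completes the proof of Theorem 3. ∎
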